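\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Weighted Hankel matrices and generating functions]{Spectral representation of some weighted Hankel matrices by means of generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{47B35; 47B37; 47A10; 33C45}
\keywords{weighted Hankel matrix, spectral representation, generating function, orthogonal polynomials, weighted composition operator}

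\begin{abstract}
\v{S}tampach and \v{S}\v{t}ov\'i\v{c}ek diagonalized four families of weighted Hankel matrices by the commutator method. We give short direct proofs of their theorems for all values of the parameters. For the first family, one functional equation for a generating function yields the spectral representation and the essential self-adjointness simultaneously in all three spectral regimes, including the unbounded one. The second and the third family are diagonalized by Plancherel's formula, and the fourth by Vandermonde's identity. Jacobi operators, moment problems and asymptotic expansions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Explicit spectral theory of Hankel matrices begins with the Hilbert matrix $1/(m+n+1)$, whose spectrum was found by Magnus~\cite{magnus} and whose diagonalization is due to Rosenblum~\cite{rosenblum}. Rosenblum's idea of passing to a commuting operator has grown into the commutator method; see Yafaev~\cite{yafaev} for integral operators and Kalvoda and \v{S}\v{t}ov\'i\v{c}ek~\cite{ks} for weighted Hankel matrices, that is, matrices with entries $w_{m}w_{n}h_{m+n}$.

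In~\cite{ss}, \v{S}tampach and \v{S}\v{t}ov\'i\v{c}ek used this method to diagonalize four families $\mathcal{H}^{(1)},\dots,\mathcal{H}^{(4)}$ of weighted Hankel matrices. The first of them,
\begin{equation}
 \mathcal{H}^{(1)}_{m,n}:=\frac{k^{m+n}\Gamma(m+n+\alpha)}{\sqrt{m!\,n!\,\Gamma(m+\alpha)\Gamma(n+\alpha)}},\quad m,n\in\N_{0},
 \label{eq:H1}
\end{equation}
is trace class for $0<k<1/2$, bounded with continuous spectrum for $k=1/2$, and unbounded for $1/2<k<1$. Their proof constructs a commuting Jacobi matrix and describes its commutant. It then reduces essential self-adjointness to the density of polynomials in a weighted $L^{2}$-space, which is verified through the determinacy of a moment problem and the asymptotics of the Gamma function. The other families require further computations, which involve the large-degree asymptotics of the Meixner--Pollaczek polynomials, a tabulated integral, and a generating function of the dual Hahn polynomials.

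Our aim is to prove the same theorems without these steps. Let $F_{z}(x)$ be the generating function of the orthogonal polynomials attached to $\mathcal{H}^{(1)}$. In all three regimes it satisfies
\[
 (1-kz)^{-\alpha}F_{k/(1-kz)}=F_{k}F_{z}.
\]
The left-hand side is the action of $\mathcal{H}^{(1)}$ on power series, so $\mathcal{H}^{(1)}$ should be the multiplication by $F_{k}$. Since $F_{z}$ is an exponential function of $x$, uniqueness of the Laplace transform proves this on the \emph{maximal} domain of the matrix, and no separate proof of self-adjointness is required. For $\mathcal{H}^{(2)}$ and $\mathcal{H}^{(3)}$ we observe that the multiplier is proportional to the density of the orthogonality measure, so that the matrix elements are given by Plancherel's formula.

Several ingredients have appeared before. The action of $\mathcal{H}^{(1)}$ on power series is that of a weighted composition operator. Bounded Hermitian operators of this kind, and their spectral decompositions, were described by Cowen and Ko~\cite{ck} and by Cowen, Gunatillake and Ko~\cite{cgk}. In the present notation their work concerns $k\le1/2$ and $\alpha\geq1$, and it is the closest precedent for our treatment of $\mathcal{H}^{(1)}$. Fang, Guo, Mishra and Muthukumar~\cite[Sec.~2]{fgmm} use the same identification to compute the norm of~\eqref{eq:H1} for $\alpha=1$ and $k\le 1/2$. For $k>1/2$ the function $k/(1-kz)$ does not map the unit disk into itself, and the only earlier proof known to us in that range is the one in~\cite{ss}.

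The exponential form of the generating functions goes back to Meixner~\cite{meixner}. Plancherel's formula was combined with the substitution $\xi=\tanh t$ by Koelink~\cite{koelink} in his study of the continuous Hahn polynomials. Finally, up to a scalar factor and a diagonal similarity, $\mathcal{H}^{(4)}$ is the Beta/Binomial Markov kernel of Diaconis, Khare and Saloff-Coste~\cite{dks}, whose Poisson/Gamma kernel is related in the same way to $\mathcal{H}^{(1)}$ with $k<1/2$. For $\mathcal{H}^{(4)}$ we follow their idea of using the invariance of spaces of polynomials, and we claim no novelty for it.

Section~\ref{sec:main} states the theorems of~\cite{ss}. Section~\ref{sec:prelim} lists the classical formulas that we quote and proves two short lemmas. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conseq} records the resulting integral identities.

\section{Main results}\label{sec:main}

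All statements of this section are due to \v{S}tampach and \v{S}\v{t}ov\'i\v{c}ek~\cite[Sec.~2]{ss}. Each theorem specifies a probability measure $\mu$ on $\R$, real polynomials $\hat{P}_{n}$, and a real function $h$. We write $e_{n}$ for the standard basis vectors, $T_{h}$ for the self-adjoint operator of multiplication by $h$ in $L^{2}(\mu)$, and
\[
 U:\ell^{2}(\N_{0})\to L^{2}(\mu):e_{n}\mapsto\hat{P}_{n}.
\]
A real symmetric matrix is called \emph{proper} if its columns lie in $\ell^{2}(\N_{0})$ and it is essentially self-adjoint on finitely supported sequences. It then determines a unique self-adjoint operator, which we denote by the corresponding non-calligraphic letter.

The Meixner--Pollaczek, Laguerre, Meixner, Hermite and dual Hahn polynomials are denoted by $P_{n}^{(\lambda)}$, $L_{n}^{(\alpha-1)}$, $M_{n}$, $H_{n}$ and $R_{n}$, and are normalized as in~\cite{kls}; see Section~\ref{subsec:classical}. With $(\alpha)_{n}$ the Pochhammer symbol, put
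\[
 \kappa_{n}:=\sqrt{(\alpha)_{n}/n!}.
\]

\begin{thm}\label{thm:1}
Let $k\in(0,1)$, $\alpha>0$ and $s:=\sqrt{|1-4k^{2}|}$. The matrix~\eqref{eq:H1} is proper, $U$ is unitary, and $UH^{(1)}U^{-1}=T_{h}$, with the following data.
\begin{enumerate}[{\upshape i)}]
\item For $k>1/2$, let $\phi:=\arccos(1/(2k))$. On $\R$,
\[
 \frac{\dd\mu}{\dd x}=\frac{s^{\alpha-1}}{2\pi k^{\alpha}\Gamma(\alpha)}\,e^{(2\phi-\pi)x/s}\left|\Gamma\!\left(\frac{\alpha}{2}+\frac{\ii x}{s}\right)\right|^{2},
\]
\[
 h(x)=k^{-\alpha}e^{2\phi x/s},\qquad \hat{P}_{n}(x)=\kappa_{n}^{-1}P_{n}^{(\alpha/2)}(x/s;\phi).
\]
The operator $H^{(1)}$ is unbounded and has purely absolutely continuous spectrum $[0,\infty)$.
\item For $k=1/2$, the measure is concentrated on $(0,\infty)$ and
\[
 \frac{\dd\mu}{\dd x}=\frac{2^{\alpha}}{\Gamma(\alpha)}x^{\alpha-1}e^{-2x},\qquad h(x)=2^{\alpha}e^{-2x},\qquad \hat{P}_{n}(x)=\kappa_{n}^{-1}L_{n}^{(\alpha-1)}(2x).
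\]
The operator $H^{(1)}$ has norm $2^{\alpha}$ and purely absolutely continuous spectrum $[0,2^{\alpha}]$.
\item For $k<1/2$, let $c:=(1-2k^{2}-s)/(2k^{2})\in(0,1)$. The measure is concentrated on $s\N_{0}$, with $\mu(\{js\})=(1-c)^{\alpha}(\alpha)_{j}c^{j}/j!$, and
\[
 h(x)=(1+c)^{\alpha}c^{x/s},\qquad \hat{P}_{n}(x)=c^{n/2}\kappa_{n}M_{n}(x/s;\alpha,c).
\]
The operator $H^{(1)}$ is trace class and has norm $(1+c)^{\alpha}$. Its eigenvalues are the numbers $(1+c)^{\alpha}c^{j}$, $j\in\N_{0}$, and the only other point of its spectrum is $0$.
\end{enumerate}
\end{thm}

The next two matrices have zero entries for $m+n$ odd. For $m+n$ even and $\lambda>0$, they are defined by
\begin{align*}
 \mathcal{H}^{(2)}_{m,n}&:=\sigma_{m,n}\sqrt{\frac{\Gamma(m+2\lambda)\Gamma(n+2\lambda)}{m!\,n!}}\,\frac{\Gamma((m+n+1)/2)}{\Gamma(2\lambda+(m+n+1)/2)},\\
 \mathcal{H}^{(3)}_{m,n}&:=\sigma_{m,n}\,\frac{\Gamma((m+n+1)/2)}{\sqrt{m!\,n!}},
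\end{align*}
where $\sigma_{m,n}:=(-1)^{m(m-1)/2+n(n-1)/2}$. Since $(-1)^{m(m-1)/2}=(-1)^{\lfloor m/2\rfloor}$, we have $\sigma_{m,n}=\ii^{m-n}$ for $m+n$ even.

\begin{thm}\label{thm:2}
For $\lambda>0$, the matrix $\mathcal{H}^{(2)}$ is proper, $U$ is unitary, and $UH^{(2)}U^{-1}=T_{h}$, where, on $\R$,
\[
 h(x)=\pi\frac{\dd\mu}{\dd x}=\frac{2^{2\lambda-1}}{\Gamma(2\lambda)}|\Gamma(\lambda+\ii x)|^{2},\qquad
 \hat{P}_{n}(x)=\sqrt{\frac{n!}{(2\lambda)_{n}}}\,P_{n}^{(\lambda)}\!\left(x;\frac{\pi}{2}\right).
\]
The norm of $H^{(2)}$ is $\sqrt{\pi}\,\Gamma(\lambda)/\Gamma(\lambda+1/2)$, and its spectrum is purely absolutely continuous and equals $[0,\|H^{(2)}\|]$.
\end{thm}

\begin{thm}\label{thm:3}
The matrix $\mathcal{H}^{(3)}$ is proper, $U$ is unitary, and $UH^{(3)}U^{-1}=T_{h}$, where, on $\R$,
\[
 \frac{\dd\mu}{\dd x}=\frac{e^{-x^{2}}}{\sqrt{\pi}},\qquad h(x)=\sqrt{2\pi}\,e^{-x^{2}},\qquad \hat{P}_{n}(x)=\frac{H_{n}(x)}{\sqrt{2^{n}n!}}.
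\]
The operator $H^{(3)}$ has norm $\sqrt{2\pi}$ and purely absolutely continuous spectrum $[0,\sqrt{2\pi}]$.
\end{thm}

\begin{cor}\label{cor:parity}
Let $\mathcal{H}$ be $\mathcal{H}^{(2)}$ or $\mathcal{H}^{(3)}$, and let $r\in\{0,1\}$. The matrix $(\mathcal{H}_{2m+r,2n+r})_{m,n\in\N_{0}}$ is proper. The map $e_{n}\mapsto\sqrt{2}\hat{P}_{2n+r}$ is unitary onto $L^{2}((0,\infty),\dd\mu)$ and transforms the corresponding operator into the multiplication by $h$.
\end{cor}

The last matrix is finite. For $N\in\N_{0}$, $\gamma,\delta>-1$ and $0\le m,n\le N$, put
\[
 G_{m,n}:=(1+\gamma)_{m+n}(1+\delta)_{2N-m-n},\qquad w_{n}:=\frac{1}{\sqrt{n!(N-n)!(1+\gamma)_{n}(1+\delta)_{N-n}}},
\]
and $\mathcal{H}^{(4)}_{m,n}:=w_{m}w_{n}G_{m,n}$. We also abbreviate
\[
 d_{n}:=\sqrt{\frac{(1+\gamma)_{n}(1+\delta)_{N-n}}{n!(N-n)!}},\qquad \lambda(x):=x(x+\gamma+\delta+1).
\]

\begin{thm}\label{thm:4}
The map $U:\C^{N+1}\to L^{2}(\mu):e_{n}\mapsto\hat{P}_{n}$ is unitary and $U\mathcal{H}^{(4)}U^{-1}=T_{h}$, where $\mu$ is concentrated on $\{0,\dots,N\}$,
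\[
 \mu(\{x\})=\frac{(1+\delta)_{N}\,N!\,(2x+\gamma+\delta+1)(1+\gamma)_{x}}{(x+\gamma+\delta+1)_{N+1}(1+\delta)_{x}(N-x)!\,x!},
\]
\[
 h(x)=\binom{2N+\gamma+\delta+1}{N-x},\qquad \hat{P}_{n}(x)=\frac{d_{n}}{d_{0}}R_{n}(\lambda(x);\gamma,\delta,N).
\]
In particular, the eigenvalues of $\mathcal{H}^{(4)}$ are $h(0),\dots,h(N)$.
\end{thm}

In $\mu(\{0\})$, the common factor $\gamma+\delta+1$ is understood to be cancelled, so all the masses are positive.

\begin{cor}\label{cor:det}
For all $\gamma,\delta\in\C$,
\[
 \det G=\prod_{j=0}^{N}j!\,(1+\gamma)_{j}(1+\delta)_{j}(2N-j+2+\gamma+\delta)_{j}.
\]
\end{cor}

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical formulas}\label{subsec:classical}

For each pair $(\mu,\hat{P}_{n})$ of Section~\ref{sec:main},
\begin{equation}
 \int\hat{P}_{m}\hat{P}_{n}\,\dd\mu=\delta_{m,n}.
 \label{eq:orth}
\end{equation}
These are the orthogonality relations \cite[Eqs.~9.7.2, 9.12.2, 9.10.2, 9.15.2, 9.6.2]{kls} after rescaling the variable; in Theorem~\ref{thm:1}(i), note that $2\sin\phi=s/k$. Thus $U$ is always an isometry. We do not assume that it is onto.

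We also use the generating functions \cite[Secs.~9.7, 9.12, 9.10, 9.15]{kls}
\begin{align}
 \sum_{n=0}^{\infty}P_{n}^{(\lambda)}(y;\phi)z^{n}&=(1-e^{\ii\phi}z)^{-\lambda+\ii y}(1-e^{-\ii\phi}z)^{-\lambda-\ii y}, && |z|<1,\label{eq:gMP}\\
 \sum_{n=0}^{\infty}L_{n}^{(\alpha-1)}(y)z^{n}&=(1-z)^{-\alpha}e^{-yz/(1-z)}, && |z|<1,\label{eq:gL}\\
 \sum_{n=0}^{\infty}\frac{(\alpha)_{n}}{n!}M_{n}(y;\alpha,c)z^{n}&=(1-z/c)^{y}(1-z)^{-y-\alpha}, && |z|<c,\label{eq:gM}\\
 \sum_{n=0}^{\infty}\frac{H_{n}(y)}{n!}z^{n}&=e^{2yz-z^{2}}, && z\in\C,\label{eq:gH}
\end{align}
where powers are principal. About the dual Hahn polynomials we need only~\eqref{eq:orth} and their definition \cite[Eq.~9.6.1]{kls}: for $n,j\in\{0,\dots,N\}$,
\begin{equation}
 R_{n}(\lambda(j);\gamma,\delta,N)=\sum_{l=0}^{j}\frac{(-n)_{l}(-j)_{l}(j+\gamma+\delta+1)_{l}}{(\gamma+1)_{l}(-N)_{l}\,l!}.
 \label{eq:dualHahn}
\end{equation}

\subsection{Operators associated with a matrix}\label{subsec:operators}

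Let $\mathcal{H}$ be a real symmetric matrix with columns in $\ell^{2}(\N_{0})$. Let $H_{\min}$ be the closure of its action on finitely supported sequences, and let $H_{\max}$ be its action on $\{v\in\ell^{2}(\N_{0})\mid\mathcal{H}v\in\ell^{2}(\N_{0})\}$. Since $(\mathcal{H}v)_{n}$ is the scalar product of $v$ with the $n$th column, $H_{\max}=H_{\min}^{*}$. Hence, if $H_{\max}\subset T$ for a self-adjoint operator $T$, then
\begin{equation}
 T=T^{*}\subset H_{\max}^{*}=H_{\min}\subset H_{\max}\subset T,
 \label{eq:chain}
\end{equation}
so $\mathcal{H}$ is proper and $H=T$. The matrix of a bounded self-adjoint operator is of course proper as well.

Suppose that $\mu$ is concentrated on an open interval $I$, where it has a positive density, and that $h$ is real-analytic and non-constant on $I$. Then $T_{h}$ has purely absolutely continuous spectrum $\overline{h(I)}$. Indeed, $h$ is a local diffeomorphism off a discrete set, so preimages of Lebesgue null sets are null.

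\subsection{Two lemmas on the Fourier--Laplace transform}

The first lemma is the standard uniqueness theorem for the Laplace transform.

\begin{lem}\label{lem:laplace}
If $\int f(x)e^{tx}\dd\mu(x)$ converges absolutely and vanishes for all $t$ in a non-empty open interval, then $f=0$ $\mu$-almost everywhere.
\end{lem}

\begin{proof}
The integral is holomorphic in $t$ in the vertical strip over the interval, so it vanishes in the whole strip. On a vertical line through a real point $t_{0}$, it is the Fourier transform of the finite measure $f(x)e^{t_{0}x}\dd\mu(x)$. This measure is therefore zero.
\end{proof}

\begin{lem}\label{lem:plancherel}
Let $\dd\mu=\rho\,\dd x$ with $\rho$ bounded, and assume~\eqref{eq:orth}. Suppose that for every $t\in\R$ there is a real square summable sequence $(f_{n}(t))$ such that
\[
 e^{\ii tx}=\sum_{n=0}^{\infty}\ii^{n}f_{n}(t)\hat{P}_{n}(x),\quad x\in\R.
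\]
Then $U$ is unitary and
\[
 \int\rho\,\hat{P}_{m}\hat{P}_{n}\,\dd\mu=\frac{\ii^{m-n}}{2\pi}\int_{\R}f_{m}(t)f_{n}(t)\,\dd t.
\]
\end{lem}

\begin{proof}
The series also converges in $L^{2}(\mu)$, so $e^{\ii tx}\in\Ran U$. If $g\perp\Ran U$, the Fourier transform of $g\rho\in L^{1}(\R)$ vanishes, and $g=0$ in $L^{2}(\mu)$. Thus $U$ is onto. By~\eqref{eq:orth}, $\int e^{\ii tx}\hat{P}_{n}(x)\rho(x)\dd x=\ii^{n}f_{n}(t)$. The stated identity is Plancherel's formula for $\hat{P}_{m}\rho$ and $\hat{P}_{n}\rho$, which lie in $L^{1}(\R)\cap L^{2}(\R)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1}}

Write $\mathcal{H}=\mathcal{H}^{(1)}$. Its columns are square summable because $\mathcal{H}_{m+1,n}/\mathcal{H}_{m,n}\to k<1$ as $m\to\infty$.

In the cases (i), (ii), (iii), let $p$ be $e^{\ii\phi}$, $1$, $\sqrt{c}=(1-s)/(2k)$, respectively. Then $k<|p|\le1$, and $p$ and $1/p$ are the roots of
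\begin{equation}
 w(1-kw)=k.
 \label{eq:roots}
\end{equation}
Put $\psi(z):=k/(1-kz)$ and fix $\epsilon\in(0,|p|)$ so small that $\psi(\epsilon)<|p|$. Thus $0<\psi(z)<|p|$ for $z\in(-\epsilon,\epsilon)$.

\subsubsection{The generating function}
For real $z$ with $|z|<|p|$, let $F_{z}(x):=\sum_{n}\kappa_{n}z^{n}\hat{P}_{n}(x)$. By \eqref{eq:gMP}--\eqref{eq:gM},
\[
 F_{z}(x)=\begin{cases}
 (1-pz)^{-a}(1-z/p)^{-b} & \text{in cases (i) and (iii)},\\
 (1-z)^{-\alpha}e^{-2xz/(1-z)} & \text{in case (ii)},
 \end{cases}
\]
where $a+b=\alpha$, with $b=\alpha/2+\ii x/s$ in case (i) and $b=-x/s$ in case (iii). In particular, $F_{z}(x)=A(z)e^{xu(z)}$, where $A(z)>0$ and $u(z)$ equals
\[
 -\frac{2}{s}\arg(1-pz),\qquad -\frac{2z}{1-z},\qquad \frac{1}{s}\log\frac{1-z/p}{1-pz},
\]
respectively. Since $u'(0)\neq0$, Lemma~\ref{lem:laplace} gives, with the integrals assumed absolutely convergent,
\begin{equation}
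 \int fF_{z}\,\dd\mu=0\ \text{ for all } z\in(-\epsilon,\epsilon)\quad\Longrightarrow\quad f=0.
 \label{eq:unique}
\end{equation}
As $(\kappa_{n}z^{n})$ is square summable, the series for $F_{z}$ converges also in $L^{2}(\mu)$. Hence $F_{z}\in\Ran U$, and~\eqref{eq:unique} shows that $U$ is unitary. Moreover,
\begin{equation}
 \int(Uv)F_{z}\,\dd\mu=\sum_{n=0}^{\infty}\kappa_{n}z^{n}v_{n},\quad v\in\ell^{2}(\N_{0}),\ |z|<|p|.
 \label{eq:pairing}
\end{equation}

\subsubsection{The functional equation}
We claim that
\begin{equation}
 (1-kz)^{-\alpha}F_{\psi(z)}=F_{k}F_{z}\quad\text{for } |z|<\epsilon,\qquad\text{and}\qquad F_{k}=h.
 \label{eq:functional}
\end{equation}
For $w\in\{p,1/p\}$, equation~\eqref{eq:roots} yields
\begin{equation}
 (1-kz)(1-w\psi(z))=1-kz-kw=(1-wk)(1-wz).
 \label{eq:factor}
\end{equation}
All four factors have positive real parts, so we may take principal powers factor by factor. In cases (i) and (iii), raise~\eqref{eq:factor} to the power $-a$ for $w=p$ and to the power $-b$ for $w=1/p$, and multiply. In case (ii), raise it to the power $-\alpha$ and use $\psi(z)/(1-\psi(z))=1+z/(1-z)$. This proves the first identity.

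In case (ii), $F_{1/2}(x)=2^{\alpha}e^{-2x}=h(x)$. Otherwise $1-kp=k/p$ and $1-k/p=kp$, so $F_{k}=k^{-\alpha}p^{a-b}$. This is $k^{-\alpha}e^{2\phi x/s}$ in case (i). In case (iii) it is $(1+c)^{\alpha}c^{x/s}$, because $p/k=1+p^{2}$.

\subsubsection{The operator}
By~\eqref{eq:H1}, $\kappa_{m}\mathcal{H}_{m,n}=\kappa_{n}k^{m+n}(\alpha+n)_{m}/m!$. The binomial series therefore gives
\begin{equation}
 \sum_{m=0}^{\infty}\kappa_{m}z^{m}\mathcal{H}_{m,n}=(1-kz)^{-\alpha}\kappa_{n}\psi(z)^{n}.
 \label{eq:binomial}
\end{equation}
Let $v\in\Dom H_{\max}$ and $|z|<\epsilon$. Multiply~\eqref{eq:binomial} by $v_{n}$ and sum over $n$. The double series converges absolutely, by~\eqref{eq:binomial} with $|z|$ in place of $z$, since $\mathcal{H}_{m,n}>0$ and $\psi(|z|)<1$. Using~\eqref{eq:pairing} on both sides and then~\eqref{eq:functional}, we obtain
\[
 \int(U\mathcal{H}v)F_{z}\,\dd\mu=(1-kz)^{-\alpha}\int(Uv)F_{\psi(z)}\,\dd\mu=\int h\,(Uv)F_{z}\,\dd\mu.
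\]
The first two integrands are products of two functions from $L^{2}(\mu)$, and the third is a constant multiple of the second. So~\eqref{eq:unique} applies and gives $U\mathcal{H}v=h\,Uv$. Thus $H_{\max}\subset U^{-1}T_{h}U$. By~\eqref{eq:chain}, $\mathcal{H}$ is proper and $H^{(1)}=U^{-1}T_{h}U$.

The assertions about the spectrum follow from Section~\ref{subsec:operators} in cases (i) and (ii). In case (iii), $T_{h}$ is diagonal with the positive summable eigenvalues $h(js)=(1+c)^{\alpha}c^{j}$. \qed

\begin{rem}
Equation~\eqref{eq:roots} says that $p$ and $1/p$ are the fixed points of $\psi$. The three spectral regimes thus correspond to the M\"obius map $\psi$ being elliptic, parabolic or hyperbolic. The proof uses $\psi$ only near the origin, which is why the unbounded case costs nothing extra.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:2}}

Let $\rho:=\dd\mu/\dd x$ and take $\alpha=2\lambda$ in $\kappa_{n}$. Euler's integral shows that $\Gamma(\lambda+\ii x)$ is the Fourier transform of a positive integrable function. Hence $h=\pi\rho$ is bounded by $h(0)$ and tends to $0$ at infinity.

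Put $\phi=\pi/2$ and $z=\ii\xi$ in~\eqref{eq:gMP}, where $\xi=\tanh(t/2)$. The right-hand side becomes $(1-\xi^{2})^{-\lambda}e^{\ii tx}$. So Lemma~\ref{lem:plancherel} applies with $f_{n}(t)=\kappa_{n}\xi^{n}(1-\xi^{2})^{\lambda}$. Since $\dd t=2\,\dd\xi/(1-\xi^{2})$, it gives
\[
 \int h\hat{P}_{m}\hat{P}_{n}\,\dd\mu=\ii^{m-n}\kappa_{m}\kappa_{n}\int_{-1}^{1}\xi^{m+n}(1-\xi^{2})^{2\lambda-1}\dd\xi=\mathcal{H}^{(2)}_{m,n}.
\]
Indeed, the last integral is $0$ for $m+n$ odd and is the Beta integral $B((m+n+1)/2,2\lambda)$ for $m+n$ even. Thus $\mathcal{H}^{(2)}$ is the matrix of the bounded operator $U^{-1}T_{h}U$. The function $h$ is real-analytic with range $(0,h(0)]$, and $h(0)=\sqrt{\pi}\,\Gamma(\lambda)/\Gamma(\lambda+1/2)$ by the duplication formula. Section~\ref{subsec:operators} gives the spectrum. \qed

\subsection{Proof of Theorem~\ref{thm:3} and Corollary~\ref{cor:parity}}

Now $h=\sqrt{2}\,\pi\rho$, where $\rho:=\dd\mu/\dd x$. By~\eqref{eq:gH} with $z=\ii t/2$, Lemma~\ref{lem:plancherel} applies with $f_{n}(t)=\xi^{n}e^{-\xi^{2}/2}/\sqrt{n!}$, where $\xi=t/\sqrt{2}$. Therefore
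\[
 \int h\hat{P}_{m}\hat{P}_{n}\,\dd\mu=\frac{\ii^{m-n}}{\sqrt{m!\,n!}}\int_{\R}\xi^{m+n}e^{-\xi^{2}}\dd\xi=\mathcal{H}^{(3)}_{m,n}.
\]
Theorem~\ref{thm:3} follows as before, since $h$ is real-analytic with range $(0,\sqrt{2\pi}]$.

In Theorems~\ref{thm:2} and~\ref{thm:3}, $\mu$ and $h$ are even, and $\hat{P}_{n}$ has the parity of $n$ by~\eqref{eq:gMP} and~\eqref{eq:gH}. So $(\hat{P}_{2n})$ and $(\hat{P}_{2n+1})$ are orthonormal bases of the subspaces of even and odd functions, both of which are invariant under $T_{h}$. Restriction to $(0,\infty)$, multiplied by $\sqrt{2}$, maps either subspace unitarily onto $L^{2}((0,\infty),\dd\mu)$ and commutes with multiplication by $h$. This proves Corollary~\ref{cor:parity}. \qed

\subsection{Proof of Theorem~\ref{thm:4} and Corollary~\ref{cor:det}}

Write $\mathcal{H}=\mathcal{H}^{(4)}$. Let $V_{j}\subset\C^{N+1}$ consist of the vectors $(d_{n}q(n))_{n=0}^{N}$, where $q$ is a polynomial of degree at most $j$, and let $V_{-1}:=\{0\}$. From the definitions,
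\[
 \frac{\mathcal{H}_{m,n}d_{n}}{d_{m}}=\frac{(1+\gamma+m)_{n}}{n!}\,\frac{(1+\delta+N-m)_{N-n}}{(N-n)!}.
\]
Multiply by $n(n-1)\cdots(n-j+1)$, where $0\le j\le N$, and sum over $n=j+l$. Vandermonde's identity shows that the result is
\[
 (1+\gamma+m)_{j}\sum_{l=0}^{N-j}\frac{(1+\gamma+m+j)_{l}}{l!}\,\frac{(1+\delta+N-m)_{N-j-l}}{(N-j-l)!}=(1+\gamma+m)_{j}\,h(j).
\]
This is a polynomial in $m$ with leading term $h(j)m^{j}$. Hence every $V_{j}$ is invariant under $\mathcal{H}$, and $(\mathcal{H}-h(j))V_{j}\subset V_{j-1}$.

By~\eqref{eq:dualHahn}, the vector $v_{j}:=(\hat{P}_{n}(j))_{n=0}^{N}$ lies in $V_{j}$. By~\eqref{eq:orth}, the square matrix with entries $\mu(\{j\})^{1/2}\hat{P}_{n}(j)$ is orthogonal. So $U$ is unitary and $v_{0},\dots,v_{j}$ form an orthogonal basis of $V_{j}$. Since $\mathcal{H}$ is symmetric and preserves $V_{j-1}$, the vector $(\mathcal{H}-h(j))v_{j}\in V_{j-1}$ is orthogonal to $V_{j-1}$, and so it is zero. The equations $\mathcal{H}v_{j}=h(j)v_{j}$ say that $U\mathcal{H}e_{m}=h\hat{P}_{m}$ for all $m$, which proves Theorem~\ref{thm:4}.

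Consequently $\det G=\prod_{j}w_{j}^{-2}\prod_{j}h(N-j)$. Here
\[
 \prod_{j=0}^{N}w_{j}^{-2}=\prod_{j=0}^{N}(j!)^{2}(1+\gamma)_{j}(1+\delta)_{j},\qquad h(N-j)=\frac{(2N-j+2+\gamma+\delta)_{j}}{j!}.
\]
This gives Corollary~\ref{cor:det} for $\gamma,\delta>-1$. It extends to all $\gamma,\delta\in\C$ because both sides are polynomials in these variables. \qed

\section{Consequences for special functions}\label{sec:conseq}

Each theorem gives $\mathcal{H}_{m,n}=\int h\hat{P}_{m}\hat{P}_{n}\,\dd\mu$, which is the source of the integral and summation formulas for orthogonal polynomials in~\cite[Sec.~5]{ss}. For example, Theorem~\ref{thm:1}(i) with $\alpha=2\lambda$ yields, for $0<\phi<\pi/3$,
\[
 \int_{\R}e^{(4\phi-\pi)y}\,|\Gamma(\lambda+\ii y)|^{2}P_{m}^{(\lambda)}(y;\phi)P_{n}^{(\lambda)}(y;\phi)\,\dd y=\frac{2\pi\,\Gamma(m+n+2\lambda)}{(2\sin2\phi)^{2\lambda}(2\cos\phi)^{m+n}\,m!\,n!}.
\]
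Similarly, for $m+n$ even, Theorem~\ref{thm:2} yields
\begin{multline*}
 \int_{\R}|\Gamma(\lambda+\ii y)|^{4}P_{m}^{(\lambda)}\!\left(y;\frac{\pi}{2}\right)P_{n}^{(\lambda)}\!\left(y;\frac{\pi}{2}\right)\dd y\\
 =\ii^{m-n}\,\frac{\pi\,\Gamma(m+2\lambda)\Gamma(n+2\lambda)}{4^{2\lambda-1}\,m!\,n!}\,B\!\left(\frac{m+n+1}{2},2\lambda\right).
\end{multline*}
The proof of Theorem~\ref{thm:2} shows that this second identity is an instance of Plancherel's formula, which explains the fourth power of the Gamma function.

\end{document}
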